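# Eigenvector-Assisted Statistical Inference for Many Rows and Weak Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Wu proved a Bernstein–von Mises theorem for the generalized posterior of one fixed row of $X_0$ in the model $A=\rho_nX_0X_0^T+E$. They assume light-tailed noise and $n\rho_n\gg(\log n)^{4\xi}$ with $\xi>1$. We extend this theorem in the number $m$ of rows and in the signal strength. Let $\nu_n$ be the effective sample size of a row, which for a random graph is of the order of the mean degree. For the original posteriors, we prove the theorem uniformly over all $n$ rows, with a sharp rate, when $\min(\nu_n,n\rho_n)\gg\log n$. For an out-of-sample version of the estimating equation, we prove it for any $m=o(n)$ rows when $\nu_n\gg\log(2m)$ and $n\rho_n$ exceeds a constant. The eigenvectors may then be inconsistent, and for one row the only tail assumption is Lindeberg's condition. With Gaussian noise the result holds down to the spectral threshold. Joint credible sets have exact asymptotic coverage when $\nu_n\gg\log^k(2m)$, where $k=3$ for credible ellipses and the M and GMM criteria, $k=2$ for exponentially tilted empirical likelihood, and $k=1$ for empirical likelihood. For $m=n$, none of these exponents can be lowered.

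*Keywords:* Bernstein–von Mises theorem, empirical likelihood, generalized Bayesian inference, simultaneous credible sets, spectral threshold

## 1 Introduction

### 1.1 Background

Low-rank matrices observed with independent noise describe networks, partially observed tables and synchronization problems. The law of the noise is rarely known in these applications. Xie and Wu (2022) therefore proposed a likelihood-free method. They insert the leading eigenvectors into a weighted estimating equation for each row of the low-rank factor, and turn the equation into a generalized posterior. The posterior is built from an M-criterion, the generalized method of moments (GMM), or the exponentially tilted empirical likelihood (ETEL).

Their main result, Theorem 4.2, says that the posterior of one fixed row is asymptotically normal. Calibrated credible ellipses follow. Two questions remain. First, the method returns a joint posterior for all rows, and a fixed-row theorem does not justify joint credible sets. Second, the proof needs uniformly consistent eigenvectors, although eigenvectors carry information at much lower signal strengths.

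### 1.2 Overview

Our results are as follows.

(a) The Bernstein–von Mises theorem for the three posteriors of Xie and Wu holds uniformly over all rows. For bounded noise it requires only $n\rho_n\gg\log n$. We remove their assumptions on $\|E\|$, on the powers of $E$, and on uniqueness of the root. We also cover ETEL for sparse graphs.

(b) If the eigenvectors are used only as instruments, the theorem holds at bounded signal-to-noise ratio, with unknown heteroskedastic variances. It also holds for graphs whose mean degree diverges arbitrarily slowly, for subexponentially many rows in that degree. No first-order efficiency is lost when $n\rho_n\to\infty$.

(c) Criteria that are equivalent for one row differ for many rows. Empirical likelihood (EL) is jointly calibrated throughout the range of (a) and (b). The three original criteria are not, and their joint coverage can tend to zero.

(d) Lower bounds show that the spectral threshold, and the condition $n\rho_n\gg\log m$ for graphs, limit every method.

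### 1.3 Related work

Xie (2024) proved fixed-row limit theorems for eigenvectors and one-step estimators when $n\rho_n\gtrsim\log n$. Wu and Xie (2022) developed vertex-wise frequentist and Bayesian theory for a Bernoulli surrogate likelihood when $n\rho_n\gg\log n$; see also Wu and Xie (2025). Chang and Cape (2025) found a Gumbel limit for the largest row error of singular vectors. Their main results concern Gaussian noise and, in our scaling, $n\rho_n\gg\log^2n$. The bias of eigenvectors under heteroskedastic noise is studied by Liu, Wang and Wang (2026). Bao et al. (2026) use random splitting to estimate spike strengths in that setting.

Generalized posteriors were analyzed by Chernozhukov and Hong (2003). EL is due to Owen (1990), and the Bayesian uses of EL and ETEL to Lazar (2003) and Schennach (2005). The exponent $3$ corresponds to the classical Cramér range; see Liu and Shao (2013). Mykland (1995, 1999) observed that the dual form of EL is a true likelihood ratio and related this to large deviation accuracy. His observation underlies our result for EL. We combine it with the sojourn method for extremes (Aldous, 1989; Berman, 1992) and with leave-one-out analysis (Abbe et al., 2020).

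Our second estimating equation borrows from split-sample instrumental variables (Angrist and Krueger, 1995), out-of-sample embedding (Levin et al., 2021) and debiased matrix completion (Xia and Yuan, 2021). The use of Grothendieck's inequality for the pilot estimator follows Guédon and Vershynin (2016).

### 1.4 Organization

Sections 2 and 3 describe the model and the methods. Section 4 states the main results, Section 5 examines their sharpness, and Section 6 lists what remains open. All proofs are in the Supplementary Material.

**Notations:** We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms, and $\circ$ for the entrywise product. The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend neither on $n$ nor on the row. The relation $a_n\gg b_n$ means $a_n/b_n\to\infty$, and "w.p.a.1" means with probability approaching one. We put $\bar\chi(q)=P(\chi^2_d>q)$.

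## 2 Signal-Plus-Noise Matrix Models

We observe the symmetric $n\times n$ matrix
$$A=\rho_nX_0X_0^T+E.$$
Here $X_0$ has rows $x_{0j}\in\mathbb R^d$, the rank $d$ is fixed, and the entries $E_{ij}$, $i\le j$, are independent and centered with variances of order $\rho_n$. Thus $n\rho_n$ is the squared signal-to-noise ratio.

The rows of interest form a set $S\subset\{1,\dots,n\}$. Its size $m$ is either fixed or tends to infinity. Let $B_n>0$ be a truncation level for these rows, and let $\nu_n$ be the corresponding *effective sample size*:
$$\sum_{i\in S}\sum_{j=1}^n\mathbb E\big[E_{ij}^2\,1(|E_{ij}|>B_n)\big]=o(B_n^2),\qquad \nu_n=\frac{n\rho_n}{B_n^2}.\tag{2.1}$$
Any larger level also satisfies (2.1).

**Example 1 (Random dot product graph).** If $A_{ij}\sim\mathrm{Bernoulli}(\rho_nx_{0i}^Tx_{0j})$, take $B_n=1$. Then $\nu_n=n\rho_n$.

**Example 2 (Gaussian noise).** If $E_{ij}\sim N(0,\rho_n)$ for $i<j$ and $E_{ii}\sim N(0,2\rho_n)$, take $B_n=\rho_n^{1/2}\log n$. Then $\nu_n=n/\log^2n$, whatever the signal strength.

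**Example 3 (Finite variances).** For fixed $m$, a level with $\nu_n\to\infty$ exists if and only if each row in $S$ satisfies Lindeberg's condition. This follows by the usual diagonal argument.

## 3 Eigenvector-Assisted Estimation Framework

### 3.1 Two estimating equations

For $i\in S$, let $\hat x_i$ solve $\sum_{j\in J}\tilde g_{ij}(x)=0$ over a parameter set $\Theta\subset\mathbb R^d$. We consider two designs, each with a weight function $h_n$.

**Design I (Xie and Wu).** Let $S=J=\{1,\dots,n\}$. Let $\tilde X=U_AS_A^{1/2}$ be formed from the $d$ leading eigenvectors and eigenvalues of $A$. With $\tilde x_j$ denoting its rows, put
$$\tilde g_{ij}(x)=(A_{ij}-x^T\tilde x_j)\,h_n(\tilde x_i^T\tilde x_j,\,x^T\tilde x_j)\,\rho_n^{-1/2}\tilde x_j.$$
The alignment $W$ is the orthogonal matrix for which $(X_0^TX_0)^{-1/2}X_0^TU_AW$ is symmetric positive semidefinite.

**Design II (out of sample).** Let $J=S^c$ and $\delta_n=1/\log n$. Draw a symmetric mask $Z$ on $J\times J$ with independent $\mathrm{Bernoulli}(\delta_n)$ upper triangular entries. Compute a pilot estimator $\tilde X=(\tilde x_j)_{j\in J}$ from
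$$A'=(1-\delta_n)^{-1}(\mathbf 1\mathbf 1^T-Z)\circ A_{JJ}.$$
Then use the held-out entries to form
$$\bar A=\tilde X\tilde X^T+\delta_n^{-1}Z\circ(A_{JJ}-\tilde X\tilde X^T),\qquad \check X=\bar A\tilde X(\tilde X^T\bar A\tilde X)^{-1/2},$$
and put
$$\tilde g_{ij}(x)=(A_{ij}-x^T\check x_j)\,h_n(x^T\tilde x_j,\,x^T\tilde x_j)\,\rho_n^{-1/2}\tilde x_j.$$
Here $W$ makes $X_{0J}^T\tilde XW$ symmetric positive semidefinite, where $X_{0J}$ consists of the rows in $J$. The regressors $\check x_j$ are noisy, but their errors are almost uncorrelated with the instruments $\tilde x_j$.

In both designs the target is $x_i^*=\rho_n^{1/2}Wx_{0i}$, with one $W$ for all rows. We write $Y=\rho_n^{-1/2}\tilde XW$, with rows $y_j$.

### 3.2 Generalized Bayesian estimation

Given a criterion $\ell_i$ and a prior density $\pi$, the posterior $\Pi_i$ has density proportional to $e^{\ell_i(x)}\pi(x)$ on $\Theta$. The joint posterior is $\prod_{i\in S}\Pi_i$.

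**M-criterion (Design I only).**
$$\ell_i(x)=\rho_n^{-1}\sum_j\int_0^{x^T\tilde x_j}(A_{ij}-s)\,h_n(\tilde x_i^T\tilde x_j,s)\,ds.$$

**GMM criterion.** With $\bar x=\tilde x_i$ in Design I and $\bar x=\hat x_i$ in Design II,
$$\ell_i(x)=-\tfrac12\Big\{\sum_j\tilde g_{ij}(x)\Big\}^T\Big\{\sum_j\tilde g_{ij}(\bar x)\tilde g_{ij}(\bar x)^T\Big\}^{-1}\Big\{\sum_j\tilde g_{ij}(x)\Big\}.$$

**ETEL and EL criteria.** Consider the probability vectors $(p_j)_{j\in J}$ with $\sum_jp_j\tilde g_{ij}(x)=0$. ETEL selects the one of largest entropy, and EL the one with largest $\prod_jp_j$. In both cases $\ell_i(x)=\sum_j\log(|J|p_j)$, with value $-\infty$ if no such vector exists.

The *deviance* is $\mathcal D_i(x)=2\{\ell_i(\hat x_i)-\ell_i(x)\}$. Fix $\alpha\in(0,1)$. Let $\hat q_i$ be the $(1-\alpha)^{1/m}$ quantile of $\mathcal D_i$ under $\Pi_i$, and let $q_m$ be the same quantile of $\chi^2_d$. Let $\hat V_i$ be the posterior covariance matrix. We study two joint credible sets:
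$$\mathcal C_n=\prod_{i\in S}\{x:\mathcal D_i(x)\le\hat q_i\},\qquad \mathcal E_n=\prod_{i\in S}\{x:(x-\hat x_i)^T\hat V_i^{-1}(x-\hat x_i)\le q_m\}.$$
The factors of $\mathcal E_n$ are the ellipses of Xie and Wu. The *coverage* of either set is the probability that it contains $(x_i^*)_{i\in S}$.

## 4 Main Results

### 4.1 Large sample properties of the Z-estimator

**Assumption 1 (Sampling model).**

(i) $\rho_n\le1$, $n\rho_n\ge c$, $\max_j|x_{0j}|\le C$ and $\lambda_{\min}(X_0^TX_0/n)\ge c$.

(ii) $c\rho_n\le\operatorname{var}(E_{ij})\le C\rho_n$ for all $i,j$.

(iii) Condition (2.1) holds with $\nu_n\gg\log(2m)$.

**Assumption 2 (Parameter space and prior).** $\Theta=\{x:|x|\le r\}$ and $\max_i\rho_n^{1/2}|x_{0i}|\le r-c$. The density $\pi$ is fixed, continuous and positive on $\Theta$.

**Assumption 3 (Weight function).** The function $H(u,v)=h_n(\rho_nu,\rho_nv)$ is twice continuously differentiable on $\mathbb R^2$, with $c\le H\le C$. Its first and second derivatives are bounded by $C$.

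**Assumption 4 (Design).** In Design I, $B_n\ge1$. In Design II, $m=o(n)$, either $B_n\ge1$ or $h_n\equiv1$, and w.p.a.1
$$\max_j|y_j|\le C,\qquad\lambda_{\min}(X_{0J}^TY/n)\ge c,\qquad n^{-1}\|Y-X_{0J}\|_F^2\le C(n\rho_n)^{-1/2}.\tag{4.1}$$

When $n\rho_n$ is bounded, (4.1) asks only for a bounded pilot that is correlated with the truth. Such pilots can be computed in polynomial time.

**Proposition 4.1.** *Suppose Assumption 1(i)–(ii) holds and $m=o(n)$.*

*(a) Let $\rho_n\max_j|x_{0j}|^2\le\bar\rho\lesssim\rho_n$. Let $\hat K$ minimize $\|A'-K\|_F$ over $K\succeq0$ with $\max_jK_{jj}\le\bar\rho$. Let $\tilde X$ be the rank-$d$ spectral embedding of $\hat K$. Then (4.1) holds when $n\rho_n$ exceeds a sufficiently large constant.*

*(b) In Example 2, suppose $n\rho_n$ is bounded and*
$$\liminf\,(n\rho_n)^{1/2}\lambda_{\min}(X_0^TX_0/n)>1.$$
*Let $\tilde X$ consist of unit eigenvectors for the $d$ largest eigenvalues of $A'$, with the rows longer than $K/\sqrt n$ set to zero. Then (4.1) holds for every sufficiently large constant $K$.*

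**Remark 1.** The noise conditions of Xie and Wu imply ours with $B_n=O(1)$ or $B_n=\log n$. Their ETEL result assumes $\mathbb E|E_{ij}|\lesssim\rho_n$ and a sub-Gaussian norm of order $\rho_n^{1/2}$. Hölder's inequality then gives $\rho_n\lesssim\mathbb EE_{ij}^2\lesssim\rho_n^{4/3}$, so that result concerns only $\rho_n\asymp1$. Their bounds on the derivatives of $h_n$ imply ours on the region where Design I evaluates $h_n$. Elsewhere $h_n$ may be redefined by a smooth cutoff.

Put $b_{ij}=H(x_{0i}^Tw_j,x_{0i}^Tw_j)w_j$, where $w_j=x_{0j}$ in Design I and $w_j=y_j$ in Design II. Define
$$G_i=\frac1n\sum_{j\in J}b_{ij}x_{0j}^T,\qquad\Omega_i=\frac1{n\rho_n}\sum_{j\in J}\operatorname{var}(E_{ij})b_{ij}b_{ij}^T,\qquad\psi_i^0=\frac1{\sqrt{n\rho_n}}\sum_{j\in J}E_{ij}b_{ij}.$$
If $n\rho_n\to\infty$, then by (4.1) the matrices of Design II differ by $o(1)$ from those of Design I. The two designs then have the same asymptotic covariance.

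Let $L=\log m$ if $m\to\infty$. If $m$ is fixed, let $L\to\infty$ with $L\le\log n$ and $L=o(\nu_n)$. Put
$$\eta=(L/\nu_n)^{1/2}\ \text{ in Design I},\qquad\eta=\{L/\min(\nu_n,n^{1/3})\}^{1/2}\ \text{ in Design II}.$$
In both designs $\eta\to0$.

**Theorem 4.1.** *Suppose Assumptions 1–4 hold. Then w.p.a.1 each of the $m$ estimating equations has exactly one solution in $\Theta$, and*
$$\max_{i\in S}\big|\sqrt nW^T(\hat x_i-x_i^*)-G_i^{-1}\psi_i^0\big|\lesssim\eta\sqrt L.$$
*For each $i\in S$, the vector $\Omega_i^{-1/2}G_i\sqrt nW^T(\hat x_i-x_i^*)$ converges in law to $N(0,I_d)$.*

### 4.2 Convergence of the generalized posterior

Put $\Sigma_i=G_i$ for the M-criterion and $\Sigma_i=G_i^T\Omega_i^{-1}G_i$ for the other three. Let $\pi_i^*$ be the posterior density of $\sqrt nW^T(x-\hat x_i)$, and let $\phi_i$ be the $N(0,\Sigma_i^{-1})$ density. Let $\omega_n$ be the modulus of continuity of $\pi$ at distance $(L/n)^{1/2}$, and put $r_n=\eta+\omega_n+e^{-L}$.

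**Theorem 4.2 (Uniform Bernstein–von Mises theorem).** *Suppose Assumptions 1–4 hold. For each criterion and each $a\ge0$, w.p.a.1,*
$$\max_{i\in S}\int(1+|t|^a)\,|\pi_i^*(t)-\phi_i(t)|\,dt\lesssim r_n,\tag{4.2}$$
$$\max_{i\in S}\ \sup_{0\le q\le3L}\left|\frac{\Pi_i(\mathcal D_i>q)}{\bar\chi(q)}-1\right|\lesssim r_n.\tag{4.3}$$

Joint credible sets involve tail probabilities of order $1/m$, which (4.2) need not resolve. The relative bound (4.3) does, and it gives $\max_i|\hat q_i-q_m|\to0$ in probability. The proof also shows that each factor of $\mathcal C_n$ has diameter of order $\{\log(2m)/n\}^{1/2}$.

### 4.3 Generalized Bayesian inference

**Theorem 4.3 (Joint coverage).** *Suppose Assumptions 1–4 hold. The coverage of $\mathcal C_n$ tends to $1-\alpha$ in each of the following cases:*

*(a) for EL, with no further condition;*

*(b) for ETEL, if $\nu_n\gg\log^2(2m)$;*

*(c) for any of the four criteria, if $\nu_n\gg\log^3(2m)$. For the M-criterion we also require the information equality $\max_i\|G_i-\Omega_i\|=o(1/\log n)$.*

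*In case (c), the coverage of $\mathcal E_n$ also tends to $1-\alpha$ if $\pi$ is Lipschitz.*

Take $m=1$ and $h_n\equiv1$ in Design II, with the pilot of Proposition 4.1(a). Then the posterior is asymptotically normal and calibrated as soon as $n\rho_n$ exceeds a constant and the target row satisfies Lindeberg's condition. The other entries need only the variance bounds of Assumption 1(ii).

## 5 Sharpness Examples

The first result concerns the unmodified procedure of Xie and Wu. We use the convention $(1-\alpha)^\infty=0$.

**Theorem 5.1.** *Consider Example 1 with $d=1$, $\rho_n\to0$ and $n\rho_n\gg\log n$. Suppose $x_{0j}\in[1,2]$, with empirical law converging to $F$, and put $\mu_k=\int x^k\,dF$. Use Design I with $h_n\equiv1$ and the uniform prior.*

*(a) Suppose $\log^3n/(n\rho_n)\to\beta\in(0,\infty]$. For GMM, the coverages of $\mathcal C_n$ and $\mathcal E_n$ tend to $(1-\alpha)^K$, where*
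$$K=\int\cosh\Big(\frac{\mu_4}{3\mu_3^{3/2}}\sqrt{8\beta/x}\Big)\,dF(x)>1.$$
*If all $x_{0j}=1$, the same holds for the M-criterion with $K=\cosh(\sqrt{8\beta}/6)$, although the information equality holds.*

*(b) Suppose $\log^2n/(n\rho_n)\to\beta\in(0,\infty]$ and $F$ is not a point mass. For ETEL, the coverage of $\mathcal C_n$ tends to $(1-\alpha)^K$, where*
$$K=\int\exp\Big\{\frac{\beta(\mu_3\mu_5-\mu_4^2)}{2\mu_3^3\,x}\Big\}\,dF(x)>1.$$

*(c) If all $x_{0j}=1$, then for GMM the left side of (4.2) is at least $c\eta$ w.p.a.1.*

The next bounds apply to all methods.

**Proposition 5.1.** *Let $d=1$.*

*(a) In Example 1, let $\rho_n\le1/8$, $m\to\infty$ and $\alpha<1/2$. Suppose a confidence set covers $(\rho_n^{1/2}x_{0i})_{i\in S}$ up to sign with probability at least $1-\alpha-o(1)$, uniformly over $X_0\in[1,2]^n$. Then under $X_0=\mathbf 1$, with probability at least $1-2\alpha-o(1)$, its sup-norm diameter is at least*
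$$\tfrac14\min\{\rho_n^{1/2},\,(\log m/n)^{1/2}\}.$$

*(b) In Example 2, let $n\rho_n\le1$, and let $x_{02},\dots,x_{0n}$ be independent uniform signs. For each fixed $a$, the total variation distance between the laws of $A$ under $x_{01}=0$ and under $x_{01}=a$ tends to zero.*

By (a), our sets have diameters of optimal order. When $n\rho_n=O(\log m)$, no valid set can be small relative to the rows themselves. By (b), the threshold $1$ in Proposition 4.1(b) cannot be lowered.

## 6 Discussion

Calibration of an eigenvector-assisted posterior requires a pilot correlated with the signal and enough effective observations per row. Uniform consistency of the eigenvectors is unnecessary.

Some cases remain open. Our two designs do not cover $m\asymp n$ with $n\rho_n=O(\log n)$. The constant in Proposition 4.1(a) is not sharp, and that pilot needs $\rho_n$ up to a constant factor. The exponents $2$ and $3$ are proved sharp only for $m=n$. For unbounded noise and growing $m$, we do not claim that Assumption 1(iii) is necessary. Growing rank is not treated.

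# Supplementary Material

## A Technical preparations

### A.1 Reductions and concentration

From now on we write $X,x_j,\rho,B,\delta$ for $X_0,x_{0j},\rho_n,B_n,\delta_n$. Put
$$\theta=(n\rho)^{1/2},\qquad\Xi=(\xi_{jk})=E/\theta,\qquad\epsilon=\eta/\sqrt L.$$
Then $\epsilon\ge\max(B/\theta,n^{-1/2})$. In particular, $1/\theta\le\epsilon$ whenever $B\ge1$.

We may assume that $|\xi_{ij}|\le\epsilon$ for $i\in S$. To see this, let $\tau_{ij}$ be the summand in (2.1), and let $\mu$ be the mean of $E_{ij}1(|E_{ij}|\le B)$. Then $|\mu|\le\tau_{ij}/B$. Replace $E_{ij}$ by this truncation and then, with probability $|\mu|/(B+|\mu|)$, by $-B\operatorname{sgn}\mu$.

The new entry is centered and differs from the old one with probability at most $2\tau_{ij}/B^2$. Its variance is smaller by at most $\tau_{ij}$. Hence the data are unchanged w.p.a.1, and $\Omega_i$ changes by $o(\epsilon^2)$. The lower bound on the variances is used only through $\Omega_i\succeq cI$, which is preserved.

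Fix $i\in S$ and drop it from the notation where possible. Thus $\xi_j=\xi_{ij}$ and $v_j=\mathbb E\xi_j^2\lesssim1/n$. Use the local coordinate $t$ given by $x=x_i^*+Wt/\sqrt n$, and set
$$z=x_i+t/\theta,\qquad g_j(t)=\theta^{-1}W^T\tilde g_{ij}(x),\qquad\psi=\sum_jg_j,\qquad\hat\Omega=\sum_jg_jg_j^T.$$
The range $\mathcal T$ of $t$ is a ball lying between $\{|t|\le c\sqrt n\}$ and $\{|t|\le C\sqrt n\}$. Jacobians are denoted by $D$.

Call the row *regular* if the following three conditions hold.

**(R1)** For all $t\in\mathcal T$,
$$\max_j|g_j|\lesssim\epsilon+n^{-1/4}|t|,\qquad\sum_j|g_j|^2\lesssim1+n^{-1/2}|t|^2,\qquad t^T\psi(t)\le-c|t|^2+C\sqrt L|t|.$$

**(R2)** For each fixed $R$, uniformly over $|t|\le R\sqrt L$,
$$\max_j|g_j|+\sum_j|g_j|\,\|Dg_j\|\lesssim\epsilon,\qquad D\psi=-G+O(\eta),\qquad\hat\Omega=\Omega+O(\eta).$$
Moreover $G+G^T\succeq cI$ and $\Omega\succeq cI$.

**(R3)** $\psi(0)=\psi^0+O(\eta\sqrt L)$.

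We write "w.h.p." when the failure probability is $O(e^{-KL})$ for any prescribed $K$, with constants depending on $K$. Such bounds survive a union over $i\in S$. Let $\mathcal F_i$ be the $\sigma$-field generated by all randomness outside row and column $i$.

We use the following bound of Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13). Let $M$ be a symmetric $n\times n$ matrix with independent centered upper triangular entries bounded by $\sigma_*$. If the variances in each row sum to at most $\sigma^2$, then
$$P(\|M\|>C\sigma+s)\le ne^{-cs^2/\sigma_*^2}.\tag{A.1}$$
The other concentration inequalities used below are in Boucheron, Lugosi and Massart (2013).

**Lemma A.1.** *Each of the following holds w.h.p. The parameter $\vartheta$ has fixed dimension.*

*(a) For bounded deterministic $a_j$ and $1\le k\le4$, $\ |\sum_j(\xi_j^k-\mathbb E\xi_j^k)a_j|\lesssim\epsilon^{k-2}\eta$.*

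*(b) For deterministic, uniformly bounded and uniformly Lipschitz $a_j(\cdot)$, $\ |\sum_j\xi_ja_j(\vartheta)|\lesssim\sqrt L+|\vartheta|$ for all $\vartheta$.*

*(c) In Design I, let $a_j(\cdot)$ be $\mathcal F_i$-measurable and $n^C$-Lipschitz on a ball of radius at most $n$. On that ball, $|\sum_j\xi_ja_j(\vartheta)|\lesssim\sqrt L\max_j|a_j(\vartheta)|+1/n$.*

*(d) In Design I, $\|\Xi\|\lesssim1$. If the functions in (c) are deterministic and bounded, then $\sup_\vartheta|\sum_{j,k}a_j(\vartheta)\xi_{jk}x_k|\lesssim\sqrt{nL}$.*

*Proof.* Part (a) is Bernstein's inequality.

For (b), symmetrization and Dudley's bound show that the expected supremum over a unit cube is $O(1)$. By Talagrand's inequality, the supremum is $O(1+\sqrt s+\epsilon s)$ with probability $1-e^{-s}$. Take $s=KL+|\vartheta_0|$ for the cube at the lattice point $\vartheta_0$, and sum over the cubes.

For (c) and the last claim of (d), apply Bernstein's inequality on a net of mesh $n^{-C-3}$. The net has polynomial size and $L=\log n$. The bound on $\|\Xi\|$ is (A.1). ∎

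### A.2 Design I

Put $\Delta=X^TX/n$ and $\zeta=\epsilon+(L/n)^{1/2}$. Then $\zeta\lesssim\eta\le\zeta\sqrt L\to0$.

**Lemma A.2.** *There are $\mathcal F_i$-measurable matrices $Y^{(i)}$ such that w.h.p., for all $i$,*
$$\max_j|y_j-x_j|\lesssim\sqrt L/\theta,\qquad\|Y-X\|_F\lesssim\sqrt n/\theta,\tag{A.2}$$
$$\sum_j|\xi_{ij}|\,|y_j-y_j^{(i)}|\lesssim\epsilon,\qquad\theta(y_i-x_i)=\Delta^{-1}\sum_j\xi_{ij}y_j^{(i)}+O(\zeta),\tag{A.3}$$
$$\|\theta(Y-X)-\Xi X\Delta^{-1}\|_F\lesssim\sqrt n\,\zeta.\tag{A.4}$$
*Each $Y^{(i)}$ satisfies the bounds (A.2) surely.*

*Proof.* With $U=X(X^TX)^{-1/2}$ we have $A/\theta=\theta U\Delta U^T+\Xi$. Put $V=U_AW$, $N=U^TV$ and $\Gamma=V^TAV/\theta^2$. The Davis–Kahan theorem gives $\|V-U\|\lesssim1/\theta$. Since $N$ is symmetric,
$$N=I-\tfrac12(V-U)^T(V-U),\qquad\Gamma=N\Delta N+\theta^{-1}V^T\Xi V,$$
$$V\Gamma=U\Delta N+\theta^{-1}\Xi V,\qquad Y=\sqrt n\,V\Gamma^{1/2}.$$

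Let $\Xi'$ be $\Xi$ with row and column $i$ set to zero. Define $V',N',\Gamma'$ and $Y^{(i)}$ from $\Xi'$ in the same way, and put $M=\Xi-\Xi'$. Subtracting the identities gives
$$\|N-N'\|+\|\Gamma-\Gamma'\|\lesssim\varrho:=\theta^{-1}\big(\|V-V'\|+\|V'^TMV'\|\big),$$
$$V-V'=\theta^{-1}MV'\Gamma^{-1}+O(\varrho).$$

Row $i$ of $V'$ equals row $i$ of $U\Delta N'\Gamma'^{-1}$, so $|y_i^{(i)}|\lesssim1$. Put $s_i=1+|\sum_j\xi_{ij}y_j^{(i)}|$. Row $i$ of $\sqrt nMV'$ has norm $O(s_i)$, and the other rows together have Frobenius norm $O(1)$. Also $\|V'^TMV'\|\lesssim s_i/n$. It follows that $\sqrt n\|V-V'\|\lesssim s_i/\theta$ and $\sqrt n\varrho\lesssim s_i/\theta^2$. The matrix square root is Lipschitz near $\Delta$, so
$$\|Y-Y^{(i)}\|_F\lesssim s_i/\theta,\qquad\Big(\sum_{j\ne i}|y_j-y_j^{(i)}|^2\Big)^{1/2}\lesssim1/\theta+s_i/\theta^2.\tag{A.5}$$

Let $s=\max_is_i$. By (A.5) and $|y_i^{(i)}|\lesssim1$, all rows of $Y$, and hence of every $Y^{(i)}$, are $O(1+s/\theta)$. Since $\|Y^{(i)}\|_F^2\lesssim n$, Bernstein's inequality given $\mathcal F_i$ yields
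$$s\lesssim\sqrt L+\epsilon L(1+s/\theta).$$
As $\epsilon L/\theta\le\eta^2\to0$, we get $s\lesssim\sqrt L$. The first claim of (A.3) now follows from (A.5) by Cauchy–Schwarz, with the term $j=i$ bounded separately.

Lemma A.1(d) gives $\|U^T\Xi U\|\lesssim(L/n)^{1/2}$. Thus $\Gamma=\Delta+O(\zeta/\theta)$ and $N=I+O(\theta^{-2})$. The eigenvector equation becomes
$$\theta(Y-X)=\Xi Y\Gamma^{-1}+X\,O(\zeta).$$
Its $i$th row gives the second claim of (A.3), and hence the first claim of (A.2). Taking Frobenius norms gives the rest of (A.2). Substituting that bound back gives (A.4).

By (A.5), $Y^{(i)}$ satisfies (A.2) w.h.p. Replace it by $X$ whenever it does not. ∎

**Lemma A.3.** *In Design I, row $i$ is regular w.h.p., and $\psi(0)-\psi^0=o_P(1)$.*

*Proof.* Put $b(u,z,y)=H(u^Ty,z^Ty)y$. Then $g_j=e_j\,b(y_i,z,y_j)$, where
$$e_j=\xi_j+f_j-t^Ty_j/n,\qquad f_j=-(\theta/n)\,x_i^T(y_j-x_j),\qquad\sum_jf_j^2\lesssim1/n.$$

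We first show that
$$\Big|\sum_jf_j\,b(y_i,x_i,y_j)\Big|\lesssim\zeta.\tag{A.6}$$
Replacing $y_j$ by $x_j$ inside $b$ costs $O(\theta\|Y-X\|_F^2/n)=O(1/\theta)$. By (A.4), replacing $\theta(y_j-x_j)$ by $\Delta^{-1}\sum_k\xi_{jk}x_k$ costs $O(\zeta)$. The remaining sum is $O((L/n)^{1/2})$ by Lemma A.1(d), applied uniformly in the first argument of $b$.

Next, for bounded $u,y$, the functions $b$ and $\partial_zb$ are $O(1+|z|)$-Lipschitz in $y$. Replace $y_j$ by $y_j^{(i)}$ using (A.3), and apply Lemma A.1(c). This gives
$$\Big|\sum_j\xi_jb(y_i,z,y_j)\Big|+\Big\|\sum_j\xi_j\partial_zb(y_i,z,y_j)\Big\|\lesssim\sqrt L+\epsilon|z|.\tag{A.7}$$
Now (R1) follows, because $n^{-1}\sum_jb(y_i,z,y_j)y_j^T\succeq cI$, $\sum_j|f_j|\lesssim1$ and $\sum_j\xi_j^2\lesssim1$.

For $|t|\le R\sqrt L$ we have $b(y_i,z,y_j)=b_{ij}+O(\eta)$ and $|e_j-\xi_j|\lesssim\sqrt L/n$. Also
$$Dg_j=-n^{-1}b\,y_j^T+\theta^{-1}e_j\,\partial_zb.$$
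These facts, (A.7) and Lemma A.1(a) give (R2).

Finally, (A.3) and (A.6) give
$$\psi(0)-\psi^0=\sum_j\xi_j\{b(y_i,x_i,y_j^{(i)})-b(x_i,x_i,y_j^{(i)})\}+\sum_j\xi_j\{b(x_i,x_i,y_j^{(i)})-b_{ij}\}+O(\zeta).$$
By Lemma A.1(c), the first sum is $O(\sqrt L|y_i-x_i|+1/n)$ and the second is $O(\eta\sqrt L)$. This proves (R3). For a single row, (A.3) and Chebyshev's inequality give $|y_i-x_i|=O_P(1/\theta)$, and the second sum has conditional variance $O(\theta^{-2})$. Hence $\psi(0)-\psi^0=O_P(\eta)$. ∎

### A.3 Design II

**Lemma A.4.** *In Design II there is an event determined by $(A_{JJ},Z)$, of probability tending to one, on which the following holds. Conditionally on $(A_{JJ},Z)$, each row in $S$ is regular w.h.p. Moreover $g_j(0)=(\xi_j+f_j)b_{ij}$, where*
$$\Big|\sum_jf_jb_{ij}\Big|\lesssim n^{-1/5},\qquad\Big(\sum_jf_j^2\Big)^{1/2}\lesssim n^{-1/3}.\tag{A.8}$$

*Proof.* Restrict all matrices to $J$ and work on the event (4.1). Write $\bar A=\rho XX^T+\theta\bar\Xi$, where $\bar\Xi=\Xi_1+\Xi_2$ and
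$$\Xi_1=\delta^{-1}Z\circ\Xi,\qquad\Xi_2=(\theta/n)\,M\circ(XX^T-YY^T),\qquad M=\delta^{-1}Z-\mathbf 1\mathbf 1^T.$$
Put $b_j(z)=H(z^Ty_j,z^Ty_j)y_j$. Let $a(z)=(a_j(z))_j$, where $a_j(z)$ is a fixed coordinate of $y_j$, $b_j(z)$ or $Db_j(z)$. These functions are bounded and Lipschitz.

Given $Z$ and $A'$, the matrix $Y$ is fixed, and $\Xi_1$ has independent centered entries. Also $\mathbb E\|\Xi_1\|_F^2\lesssim n/\delta$, so $\|\Xi_1Y\|_F=O_P(\sqrt{n/\delta})$. Symmetrization and the sub-Gaussian maximal inequality on a polynomial net give
$$\sup_{|z|\le n}|a(z)^T\Xi_1Y|=O_P\big(\sqrt{n\log n/\delta}\big).$$

By (A.1), $\|M\|\lesssim\sqrt{n/\delta}$ w.p.a.1. Use $XX^T-YY^T=(X-Y)X^T+Y(X-Y)^T$ and the identity $a^T(M\circ pq^T)b=(a\circ p)^TM(q\circ b)$. With (4.1) and $\theta\le\sqrt n$, these give
$$\|\Xi_2Y\|_F\lesssim\sqrt{n/\delta},\qquad|a(z)^T\Xi_2Y|\lesssim\sqrt{n\theta/\delta}\le n^{3/4}\delta^{-1/2}.$$
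Hence w.p.a.1, $\|\bar\Xi Y\|_F\le n^{2/3}$ and $\sup_{|z|\le n}|a(z)^T\bar\Xi Y|\le n^{4/5}$.

Let $\Phi=X^TY/n\succeq cI$ and $\check Y=\rho^{-1/2}\check XW$. By the definition of $\check X$,
$$\check Y=(X\Phi+\theta^{-1}\bar\Xi Y)\{\Phi^2+Y^T\bar\Xi Y/(n\theta)\}^{-1/2}.$$
Therefore $\theta(\check Y-X)=\bar\Xi Y\,O(1)+X\,O(n^{-1/5})$. With $K(z)=(\theta/n)\sum_jb_j(z)(\check y_j-x_j)^T$, we obtain
$$\sup_{|z|\le n}\big(\|K(z)\|+\|DK(z)\|\big)\lesssim n^{-1/5},\qquad(\theta/n)\|\check Y-X\|_F\lesssim n^{-1/3}.$$
This proves (A.8), with $f_j=-(\theta/n)x_i^T(\check y_j-x_j)$.

Now condition on $(A_{JJ},Z)$. We have $g_j=e_jb_j(z)$ with $e_j=\xi_j+f_j-t^T\check y_j/n$. The vector $(e_j-\xi_j)_j$ has norm $O(n^{-1/3}(1+|t|))$, and $\|\check Y\|_F/n\lesssim n^{-1/3}$. Furthermore
$$\psi(t)=\sum_j\xi_jb_j(z)-G(z)t-K(z)z,\qquad G(z)=n^{-1}\sum_jb_j(z)x_j^T.$$
Condition (4.1) implies $Y^TY/n\succeq cI$, so $\Omega\succeq cI$.

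If $h_n\equiv1$, then $b_j(z)=y_j$ and $G(z)=\Phi$. In this case (R1)–(R3) follow from Lemma A.1(a).

Otherwise $1/\theta\le\epsilon\to0$, so $n^{-1}\|Y-X\|_F^2\to0$ and $G(z)+G(z)^T\succeq cI$ for all $z$. Lemma A.1(b) bounds $\sum_j\xi_jb_j(z)$ and $\sum_j\xi_jDb_j(z)$ by $C(\sqrt L+\epsilon|t|)$. This gives (R1). For $|t|\le R\sqrt L$ we have $|z-x_i|\lesssim\eta$, and each derivative taken through $z$ carries a factor $1/\theta\le\epsilon$. With Lemma A.1(a), this gives (R2). Condition (R3) follows from (A.8). ∎

From now on, all statements for Design II are conditional on $(A_{JJ},Z)$ and uniform over the event of Lemma A.4. Under this conditioning the rows in $S$ are independent. In both designs, $\mathcal G_i$ denotes an event of probability $1-O(e^{-2L})$ on which the bounds of this section hold for row $i$. It includes the finitely many further applications of Lemma A.1 made below.

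## B Proofs of Theorems 4.1 and 4.2

### B.1 The Z-estimator

**Proof of Theorem 4.1.** All rows in $S$ are regular w.p.a.1. By (R1), $t^T\psi(t)<0$ for $|t|\ge R\sqrt L$ when $R$ is large. Brouwer's theorem gives a zero $\hat t$ inside this ball, and there is none outside it. By (R2), on any ball of radius $O(\sqrt L)$,
$$\psi(t)=-\{G+O(\eta)\}(t-\hat t).\tag{B.1}$$
Thus the zero is unique, and $\hat t=\{G^{-1}+O(\eta)\}\psi(0)$. Now apply (R3). For a single row, $\psi(0)=\psi^0+o_P(1)$ by Lemmas A.3 and A.4, and Lyapunov's theorem applies to $\Omega^{-1/2}\psi^0$. ∎

### B.2 The criterion functions

We regard the deviance as a function of $t$, so that $\mathcal D(0)=\mathcal D_i(x_i^*)$.

**Lemma B.1.** *For a regular row and each criterion, the following hold.*

*(a) For each fixed $R$ and $|t|\le R\sqrt L$, $\ \nabla\mathcal D(t)=2\{\Sigma+O(\eta)\}(t-\hat t)$.*

*(b) For some constant $R_0$ and all $t\in\mathcal T$ with $|t|\ge R_0\sqrt L$, $\ \mathcal D(t)\ge c\min(\sqrt L|t|,n^{1/4})$.*

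*(c) At $t=0$, $\ 0\le\mathcal D^{\rm ETEL}-\mathcal D^{\rm EL}\lesssim\epsilon^2L^2$. If $d=1$, $n\epsilon^2\to\infty$ and $M_k=\sum_jg_j(0)^k$, then at $t=0$*
$$\mathcal D^{\rm ETEL}-\mathcal D^{\rm EL}=\frac{M_2M_4-M_3^2}{4M_2^3}(\mathcal D^{\rm EL})^2+o(\epsilon^2L^2),\tag{B.2}$$
$$\mathcal D^{\rm EL}=\frac{\psi^2}{M_2}+\frac{2M_3\psi^3}{3M_2^3}+O(\epsilon^2L^2).\tag{B.3}$$

*Proof.* For the M-criterion, $\nabla\mathcal D=-2\psi$. For GMM, $\mathcal D=\psi^T\hat\Omega(\bar t)^{-1}\psi$, where $\bar t$ corresponds to $\bar x$ and $|\bar t|\lesssim\sqrt L$. In both cases (a) follows from (B.1) and (R2). Part (b) follows from (R1), integrated along rays in the case of the M-criterion.

We turn to EL and ETEL. For any feasible $p$, and any $\lambda$ with all $1+\lambda^Tg_j>0$, we have $\sum_jp_j(1+\lambda^Tg_j)=1$. The arithmetic–geometric mean inequality gives
$$\mathcal D^{\rm ETEL}\ge\mathcal D^{\rm EL}\ge2\sum_j\log(1+\lambda^Tg_j).\tag{B.4}$$
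Take $\lambda$ in the direction of $\psi$, with length $c_1\min(\sqrt L,n^{1/4}/|t|)$ for a small constant $c_1$. By (R1), $|\lambda^Tg_j|\le1/2$ and $\sum_j(\lambda^Tg_j)^2\lesssim L$. Also $|\psi|\gtrsim|t|$ for $|t|\ge R_0\sqrt L$. The inequality $\log(1+s)\ge s-s^2$ now proves (b).

Let $|t|\le R\sqrt L$. On balls of radius $O(\sqrt L)$, both $-\sum_j\log(1+\lambda^Tg_j)$ and $\sum_je^{\gamma^Tg_j}$ have Hessian $\Omega+O(\eta)$. They therefore have critical points
$$\lambda=\{\Omega^{-1}+O(\eta)\}\psi,\qquad\gamma=-\{\Omega^{-1}+O(\eta)\}\psi.$$
The EL weights are $|J|p_j=(1+\lambda^Tg_j)^{-1}$, since these are feasible and give equality in the second inequality of (B.4). The ETEL weights are $|J|p_j'=e^{\gamma^Tg_j}/\mathcal Z$, with normalizing constant $\mathcal Z=1+O(L/n)$.

The implicit function theorem and (R2) give
$$D\gamma=-\Big(\sum_je^{\gamma^Tg_j}g_jg_j^T\Big)^{-1}\sum_je^{\gamma^Tg_j}(I+g_j\gamma^T)Dg_j=\Omega^{-1}G+O(\eta).$$
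Differentiating the two deviances, we obtain
$$\tfrac12\nabla\mathcal D^{\rm EL}=\sum_j\frac{Dg_j^T\lambda}{1+\lambda^Tg_j},\qquad\tfrac12\nabla\mathcal D^{\rm ETEL}=-D\gamma^T\psi+\sum_j(|J|p_j'-1)Dg_j^T\gamma.$$
By (R2), both equal $-\{G^T\Omega^{-1}+O(\eta)\}\psi$. With (B.1), this proves (a).

For (c), put $u_j=\log(p_j'/p_j)=O(\eta)$. Feasibility of $p'$ gives $\sum_je^{u_j}=|J|$. Hence
$$\mathcal D^{\rm ETEL}-\mathcal D^{\rm EL}=2\sum_j(e^{u_j}-1-u_j)=\{1+O(\eta)\}\sum_ju_j^2.$$
Put $T(\lambda)=\sum_jg_j(\lambda^Tg_j)^2=O(\epsilon L)$. The two critical point equations read
$$\psi-\hat\Omega\lambda+T(\lambda)=O(\epsilon L\eta),\qquad\psi+\hat\Omega\gamma+\tfrac12T(\gamma)=O(\epsilon L\eta).$$
They give first $\lambda+\gamma=O(\epsilon L)$, and then $\lambda+\gamma=\frac12\hat\Omega^{-1}T(\lambda)+O(\epsilon L\eta)$. Consequently
$$u_j=\tfrac12\{g_j^T\hat\Omega^{-1}T(\lambda)-(\lambda^Tg_j)^2\}+u_j',\qquad\Big(\sum_ju_j'^2\Big)^{1/2}\lesssim\epsilon L\eta+L/\sqrt n.$$
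This proves the bound $O(\epsilon^2L^2)$. For $d=1$, the leading terms have sum of squares $\lambda^4(M_4-M_3^2/M_2)/4$, and $\lambda^2=\mathcal D^{\rm EL}/M_2+O(\eta L)$. This gives (B.2). Expanding the logarithm to third order at $\lambda=\psi/M_2+O(\epsilon L)$ gives (B.3). ∎

### B.3 The generalized posterior

**Proof of Theorem 4.2.** Put $s=\Sigma^{1/2}(t-\hat t)$. By Lemma B.1(b), $L\le\log n$ and the polynomial volume of $\mathcal T$, we can fix $R$ so large that
$$\int_{|s|>R\sqrt L}(1+|s|^a)e^{-\mathcal D/2}\,ds\le e^{-3L}.$$
We also take $R$ so large that the corresponding Gaussian integral over $|s|>R\sqrt L/2$ obeys this bound.

On $|s|\le R\sqrt L$, the prior is constant up to a factor $1+O(\omega_n)$. By Lemma B.1(a), along every ray from $s=0$,
$$\mathcal D=\{1+O(\eta)\}|s|^2,\qquad\partial\sqrt{\mathcal D}/\partial|s|=1+O(\eta).\tag{B.5}$$
Thus $|e^{-\mathcal D/2}-e^{-|s|^2/2}|\lesssim\eta|s|^2e^{-|s|^2/4}$. Integrating and normalizing proves (4.2).

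For (4.3), use polar coordinates with $\sqrt{\mathcal D}$ as the radial variable. By (B.5),
$$\int_{\mathcal D>q}e^{-\mathcal D/2}\,ds=\{1+O(\eta)\}(2\pi)^{d/2}\bar\chi(q)+O(e^{-3L}).$$
Since $\bar\chi(3L)\gtrsim e^{-2L}$, (4.3) follows. ∎

## C Proof of Theorem 4.3

Until Section C.4, assume $m\to\infty$, so that $L=\log m$. Put $\tau=-\log(1-\alpha)$. Then $q_m\sim2L$ and $m\bar\chi(q_m+x)\to\tau e^{-x/2}$ for fixed $x$.

### C.1 A reference likelihood ratio

Define $\Lambda(\lambda)=\sum_j\log\{1+\lambda^T\Omega^{-1/2}g_j(0)\}$. On $\mathcal G_i$, this function is concave and vanishes at zero, where its gradient is $O(\sqrt L)$. Its Hessian is $-I+O(\eta)$ on balls of radius $O(\sqrt L)$. Its maximizer $\hat\lambda$ satisfies $2\Lambda(\hat\lambda)=\mathcal D^{\rm EL}(0)\le C_1L$, where we take $C_1\ge3$. Hence we can fix $R$ with $R^2>2C_1$ such that
$$\{2\Lambda>L\}\subset\{R^{-1}\sqrt L\le|\lambda|\le R\sqrt L\}.\tag{C.1}$$

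We compare $\Lambda$ with
$$\Lambda^\circ(\lambda)=\sum_j\log\{1+\beta_j(\lambda)\xi_j\},\qquad|\lambda|\le R\sqrt L,$$
whose coefficients are deterministic. In Design II, take $\beta_j(\lambda)=\lambda^T\Omega^{-1/2}b_{ij}$.

In Design I, the weights depend on row $i$ through $y_i$, and a large deviation of the row moves $y_i$. We build this movement into the coefficients. Put $\bar b(u,y)=\Omega^{-1/2}b(u,x_i,y)$ and define
$$u(\lambda)=x_i+\theta^{-1}\Delta^{-1}\sum_jv_j\beta_j(\lambda)x_j,\qquad\beta_j(\lambda)=\lambda^T\bar b(u(\lambda),x_j).\tag{C.2}$$
This is a fixed point equation for $u$, with contraction constant $O(\eta)$. Its solution is continuously differentiable, with $|u-x_i|\lesssim\sqrt L/\theta$ and $\|Du\|\lesssim1/\theta$.

In both designs, therefore,
$$\beta_j(0)=0,\qquad\nabla\beta_j=\Omega^{-1/2}b_{ij}+O(\eta),\qquad|\beta_j\xi_j|\lesssim\eta.\tag{C.3}$$
Since the $\xi_j$ are centered, $dP_\lambda=e^{\Lambda^\circ(\lambda)}dP$ defines a probability measure. Under it, the $\xi_j$ remain independent of each other and of $\mathcal F_i$. Moreover $\mathbb E_\lambda\xi_j=v_j\beta_j$, and $\tilde\xi_j=\xi_j/(1+\beta_j\xi_j)$ is centered.

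Call $Q$ a *gauge* at $\lambda$ if
$$Q=1+|\mathsf T|+|\mathsf S|\min(|\mathsf S|,1/\epsilon),$$
where $\mathsf T$ and $\mathsf S$ are vectors of fixed dimension with the following structure. Given $\mathcal F_i$, each is a sum over $j$ of $P_\lambda$-centered functions of $\xi_j$, with total variance $O(1)$. The summands are $O(1)$ for $\mathsf T$ and $O(\epsilon)$ for $\mathsf S$. Bernstein's inequality gives $P_\lambda(Q\ge s\mid\mathcal F_i)\lesssim e^{-cs}$.

**Lemma C.1.** *There are a sequence $\kappa_n\to0$ and gauges $Q(\lambda)$ such that, on $\mathcal G_i$, $|\Lambda(\lambda)-\Lambda^\circ(\lambda)|\le\kappa_nQ(\lambda)$ for all $|\lambda|\le R\sqrt L$.*

*Proof.* In Design II, Taylor's formula and (A.8) give $|\Lambda-\Lambda^\circ|\lesssim\sqrt L\,n^{-1/5}+Ln^{-1/3}$, so $Q=1$ suffices.

Consider Design I. By (A.6), deleting the $f_j$ changes $\Lambda$ by $O(\sqrt L\zeta+L/\sqrt n)$. By (A.3), replacing $y_j$ by $y_j^{(i)}$ then costs $O(\eta)$. Hence, with $\beta_j'=\lambda^T\bar b(y_i,y_j^{(i)})$,
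$$\Lambda-\Lambda^\circ=\sum_j\log\{1+(\beta_j'-\beta_j)\tilde\xi_j\}+O(\zeta\sqrt L).\tag{C.4}$$

Write $u=u(\lambda)$ and expand $\beta_j'-\beta_j=a_j+k_j^T(y_i-u)+r_j$, where
$$a_j=\lambda^T\{\bar b(u,y_j^{(i)})-\bar b(u,x_j)\},\qquad k_j=\partial_u\bar b(u,y_j^{(i)})^T\lambda.$$
Both $a_j$ and $k_j$ are $\mathcal F_i$-measurable. By (A.2),
$$|a_j|\lesssim\eta\sqrt L,\qquad\sum_jv_ja_j^2\lesssim\eta^2,\qquad|k_j|\lesssim\sqrt L,\qquad|r_j|\lesssim\sqrt L\,|y_i-u|^2.$$
Consequently $\mathsf S=(\mathsf S_1,\mathsf S_2)$ and $\mathsf T=(\mathsf T_1,\mathsf T_2)$ define a gauge $Q$, where
$$\mathsf S_1=\sum_j(\xi_j-v_j\beta_j)y_j^{(i)},\qquad\mathsf S_2=L^{-1/2}\sum_j\tilde\xi_jk_j,$$
$$\mathsf T_1=\eta^{-1}\sum_ja_j\tilde\xi_j,\qquad\mathsf T_2=\eta^{-2}\sum_ja_j^2(\xi_j^2-\mathbb E_\lambda\xi_j^2).$$

By (A.2), (A.3) and (C.2),
$$\theta(y_i-u)=\Delta^{-1}\mathsf S_1+O(\eta).$$
The left side is $O(\sqrt L)$, so $|\mathsf S_1|\le1/\epsilon$ for large $n$. It follows that $|\mathsf S_1|^2+|\mathsf S_2|(1+|\mathsf S_1|)\lesssim Q$.

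The linear terms in (C.4) satisfy
$$\Big|\sum_j\tilde\xi_j\{a_j+k_j^T(y_i-u)\}\Big|\lesssim\eta|\mathsf T_1|+\eta|\mathsf S_2|(1+|\mathsf S_1|)\lesssim\eta Q.$$
Apply Lemma A.1(c) to $r_j$, with $(\lambda,u,y_i)$ as the parameter, and use $|\tilde\xi_j-\xi_j|\lesssim\sqrt L\,\xi_j^2$. This gives
$$\Big|\sum_j\tilde\xi_jr_j\Big|\lesssim L|y_i-u|^2+1/n\lesssim\eta^2Q.$$
The quadratic terms satisfy
$$\sum_j(\beta_j'-\beta_j)^2\xi_j^2\lesssim\eta^2(1+|\mathsf T_2|)+L|y_i-u|^2\lesssim\eta^2Q.$$
Take $\kappa_n=C\zeta\sqrt L$. ∎

### C.2 Sojourn volumes

Let $\mathcal A$ be a connected component of the annulus in (C.1). Put $p=1/2$ if $d=1$ and $p=1$ otherwise. Let $\mathcal V(q)$ be the volume of $\{\lambda\in\mathcal A:2\Lambda(\lambda)>q\}$, and define $\mathcal V^\circ(q)$ in the same way from $\Lambda^\circ$.

**Lemma C.2.** *Uniformly over $i\in S$ and $q\in[L,C_1L]$,*
$$\mathbb E\mathcal V^\circ(q)=\{1+o(1)\}\,p(2\pi)^{d/2}\bar\chi(q),\qquad\mathbb E\big[|\mathcal V(q)-\mathcal V^\circ(q)|;\mathcal G_i\big]=o(\bar\chi(q)).$$

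*Proof.* Let $\bar\Lambda$ and $\sigma^2$ be the mean and variance of $\Lambda^\circ(\lambda)$ under $P_\lambda$, and put $r=|\lambda|$. By (C.3), along each ray,
$$\partial_r\bar\Lambda=\sum_j(\partial_r\beta_j)\,\mathbb E[\xi_j\log(1+\beta_j\xi_j)]=r\{1+O(\eta)\},\qquad\sigma=r\{1+O(\eta)\}.\tag{C.5}$$
Put $a=q/2$ and $w=(a-\bar\Lambda)/\sigma$. Add $(\Lambda^\circ-\bar\Lambda)/\sigma$ as a further coordinate of $\mathsf T$ in the gauge.

*Step 1: a local bound.* Split the indices $j$ into two sets, each carrying at least a third of $\sigma^2$. By the Berry–Esseen theorem, the part of $\Lambda^\circ$ coming from either set falls in any given unit interval with $P_\lambda$-probability $O(L^{-1/2})$.

Let $Q_1,Q_2$ be the gauges formed from the two sets, so that $Q\le4(Q_1+Q_2)$. If $Q\ge s$, one of them is at least $s/8$. Condition on that set and apply the preceding bound to the other. For every unit interval $\mathcal I$, this gives
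$$P_\lambda(\Lambda^\circ\in\mathcal I,\ Q\ge s)\lesssim L^{-1/2}e^{-cs}.$$
If $\Lambda^\circ-a\in[k,k+1)$, then $Q\ge|w|-(|k|+1)/\sigma$ and $dP/dP_\lambda\le e^{-a-k}$. Hence, for $k\in\mathbb Z$ and $s\ge0$,
$$P\{\Lambda^\circ-a\in[k,k+1),\ Q\ge s\}\lesssim L^{-1/2}\exp(-a-k+|k|/2-cs-c|w|).\tag{C.6}$$

*Step 2: the expected volume.* The Berry–Esseen error for $\Lambda^\circ$ is $O(\eta/\sigma)$. With $\phi$ the standard normal density, this gives
$$P(\Lambda^\circ>a)=e^{-a}\int_0^\infty e^{-s}P_\lambda(a<\Lambda^\circ\le a+s)\,ds=e^{-a}\sigma^{-1}\{\phi(w)+o(1)\}.$$
By (C.6), the same probability is $O(e^{-a}L^{-1/2}e^{-c|w|})$.

Integrate over $\mathcal A$ in polar coordinates, with radial variable $w'=(\bar\Lambda-a)/\sqrt q$. By (C.5), $|w|\asymp|w'|$ and $dr\asymp dw'$. For bounded $w'$ we have $r\sim\sigma\sim\sqrt q$ and $dr/dw'\to1$. The range of $w'$ exhausts $\mathbb R$ because $R^2>2C_1$. Dominated convergence gives
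$$\mathbb E\mathcal V^\circ(q)\sim p\,\frac{2\pi^{d/2}}{\Gamma(d/2)}\,q^{d/2-1}e^{-q/2}\sim p(2\pi)^{d/2}\bar\chi(q).$$
The argument also applies when $q$ is shifted by a bounded amount.

*Step 3: the comparison.* On $\mathcal G_i$, a point in exactly one of the two sojourn sets satisfies $|\Lambda^\circ-a|\le\kappa_nQ$. By Step 2, the points with $|\Lambda^\circ-a|\le\kappa_n^{1/2}$ have expected volume $o(\bar\chi(q))$.

For the other points, $\Lambda^\circ-a\in[k,k+1)$ forces $Q\ge\max\{\kappa_n^{-1/2},(|k|-1)/\kappa_n\}$. Summing (C.6) over $k$ bounds their probability by $o(1)\,L^{-1/2}e^{-a-c|w|}$. The integral of this bound over $\mathcal A$ is $o(\bar\chi(q))$. ∎

### C.3 The Poisson limit

**Proposition C.1.** *Let $(a_i^+,a_i^-)_{i\in S}$ be a bounded deterministic array, with $a_i^+=a_i^-$ if $d\ge2$. Let $\sigma_i$ be the sign of $\psi_i(0)$ if $d=1$, and $+$ otherwise. Then*
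$$P\{\mathcal D_i^{\rm EL}(0)\le q_m+a_i^{\sigma_i}\text{ for all }i\in S\}=\exp\Big\{-\frac\tau{2m}\sum_{i\in S}\big(e^{-a_i^+/2}+e^{-a_i^-/2}\big)\Big\}+o(1).$$

*Proof. Step 1: the tail of one row.* Put $\mathcal D^{\mathcal A}=\mathcal D^{\rm EL}(0)1(\hat\lambda\in\mathcal A)$. Superlevel sets of $\Lambda$ are convex. By (C.1) and the Hessian bound, on $\mathcal G_i$ and for $q\ge L$,
$$\mathcal V(q)=\{1+O(\eta)\}\,c_d\,(\mathcal D^{\mathcal A}-q)_+^{d/2},\tag{C.7}$$
where $c_d$ is the volume of the unit ball.

Along any sequence of rows, set $F_n(x)=m(p\tau)^{-1}P(\mathcal D^{\mathcal A}>q_m+x,\ \mathcal G_i)$. Lemma C.2 at level $q_m+x-1$ gives $F_n(x)\lesssim e^{-x/2}$ for $x\ge-L/2$. Here we use that $F_n(x)=0$ when $q_m+x\ge C_1L$.

Since $P(\mathcal G_i^c)\operatorname{vol}(\mathcal A)=o(1/m)$, Lemma C.2 and (C.7) also give, for each $y$,
$$\frac1{\Gamma(d/2)}\int_y^\infty(x-y)^{d/2-1}F_n(x)\,dx\to2^{d/2}e^{-y/2}.$$
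By Helly's theorem and dominated convergence, any subsequential limit $F_\infty$ has the same fractional integral of order $d/2$ as $e^{-x/2}$. Applying that integral once more shows that their $d$-fold integrals agree. Differentiation and monotonicity give $F_\infty(x)=e^{-x/2}$. Thus, uniformly in $i$ and locally uniformly in $x$,
$$mP(\mathcal D^{\mathcal A}>q_m+x)\to p\tau e^{-x/2}.\tag{C.8}$$

*Step 2: events that depend on one row.* For $q=q_m+O(1)$, we claim that the events $\{\mathcal D^{\mathcal A}>q\}$ and $\{\mathcal V^\circ(q-1)>c_d\}$ differ with probability $o(1/m)$.

Fix a small $s>0$. Suppose they differ, $\mathcal G_i$ holds, and $|\mathcal D^{\mathcal A}-q|>s$. Then (C.7) gives $|\mathcal V(q-1)-\mathcal V^\circ(q-1)|\ge cs$. This has probability $o(1/m)$ by Lemma C.2 and Markov's inequality. By (C.8), $P(|\mathcal D^{\mathcal A}-q|\le s)\le\{Cs+o(1)\}/m$. Letting $s\downarrow0$ proves the claim.

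For $d=1$, the two components correspond to the signs of $\hat\lambda$, and hence to the signs of $\psi(0)$. Let $O_i(x)$ be the union, over the components, of the events $\{\mathcal V_i^\circ(q_m+a_i^\pm+x-1)>c_d\}$. Then $O_i(0)$ differs from $\{\mathcal D_i^{\rm EL}(0)>q_m+a_i^{\sigma_i}\}$ with probability $o(1/m)$, and
$$mP\{O_i(x)\}=\tfrac\tau2\big(e^{-a_i^+/2}+e^{-a_i^-/2}\big)e^{-x/2}+o(1).$$

*Step 3: factorial moments.* Fix $k$ and a set $\mathcal I\subset S$ of $k$ rows. For each $i\in\mathcal I$, delete from $\Lambda_i^\circ$ the terms with $j\in\mathcal I$. The resulting processes are independent, and by (C.3) each differs from the original by $O(k\eta)$. Therefore
$$\prod_{i\in\mathcal I}P\{O_i(Ck\eta)\}\le P\Big\{\bigcap_{i\in\mathcal I}O_i(0)\Big\}\le\prod_{i\in\mathcal I}P\{O_i(-Ck\eta)\}.$$
Along any subsequence on which $\sum_iP\{O_i(0)\}$ converges, the number of these events that occur has the limiting factorial moments of a Poisson law. The proposition follows. ∎

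### C.4 Completion of the proof

By (4.3), $\max_i|\hat q_i-q_m|\to0$ in probability. Suppose first that $m\to\infty$. Apply Proposition C.1 with all shifts equal to $s$, then with all shifts equal to $-s$, and let $s\downarrow0$. This proves (a).

Part (b) follows from Lemma B.1(c), since $\epsilon^2L^2\to0$.

For (c), (B.5) gives $\mathcal D(0)=\hat t^T\Sigma\hat t+O(\eta L)$ for every criterion. By (4.2), the quadratic form defining $\mathcal E_n$ equals $\hat t^T\Sigma\hat t+O(r_nL)$ at the truth. Under the stated conditions, both differ from $\mathcal D^{\rm EL}(0)$ by $o(1)$, uniformly in $i$.

If $m$ is fixed, we are in Design II. Each statistic then equals $(\psi_i^0)^T\Omega_i^{-1}\psi_i^0+o_P(1)$. These variables are conditionally independent and asymptotically $\chi_d^2$, which gives the coverage $1-\alpha$. ∎

## D Proofs for the pilots and the sharpness examples

### D.1 Proof of Proposition 4.1

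Restrict all matrices to $J$, and put $P_0=\rho XX^T$.

(a) The matrix $E'=A'-P_0$ has independent centered entries with variances $O(\rho)$. Put $N=\max_{a,b\in\{\pm1\}^J}a^TE'b$. Symmetrization and the maximal inequality give $\mathbb EN\lesssim\sqrt n\,(n^2\rho)^{1/2}=n\theta$. The Efron–Stein inequality gives $\operatorname{var}N\lesssim n^2\rho$. Hence $N\lesssim n\theta$ w.p.a.1.

By Grothendieck's inequality, $|\langle E',K\rangle|\le2\bar\rho N$ for every feasible $K$. Since $P_0$ is feasible,
$$\|\hat K-P_0\|_F^2\le2\langle E',\hat K-P_0\rangle\lesssim\rho n\theta.$$
Rank-$d$ truncation at most doubles this distance, so $\|YY^T-XX^T\|_F^2\lesssim n^2/\theta$.

For the Procrustes alignment, Lemma 5.4 of Tu et al. (2016) states that
$$\|Y-X\|_F^2\le\frac{\|YY^T-XX^T\|_F^2}{2(\sqrt2-1)\,\lambda_{\min}(X^TX)}.$$
This gives the third bound in (4.1), which implies the second when $\theta$ is large. The first holds because $\tilde X\tilde X^T\preceq\hat K$.

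(b) We use the following facts about Gaussian Wigner matrices (Benaych-Georges and Nadakuditi, 2011, Theorem 2.1 and Section 3.1). We have $\|\Xi\|\to2$, and a spike $s>1$ produces an eigenvalue converging to $s+1/s$. Passing to subsequences on which the spikes converge, the $d$th largest eigenvalue of $A_{JJ}/\theta$ exceeds $2+c$ w.p.a.1.

By (A.1), applied conditionally on $A$, $\|A'-A_{JJ}\|/\theta\to0$ in probability. Let $V$ contain the $d$ leading eigenvectors of $A'$. Every unit vector $v$ in their span then satisfies $v^TP_0v/\theta\ge c/2$. Hence the smallest singular value of $X^TV/\sqrt n$ is bounded below.

Deleting the rows longer than $K/\sqrt n$ changes $X^TV/\sqrt n$ by at most $C\|V\|_F^2/K=Cd/K$. Since $\theta\asymp1$, (4.1) follows for large $K$. ∎

### D.2 Proof of Theorem 5.1

Here $\epsilon=1/\theta$ and $\mathbb E\xi_j^k=\theta^{-k}\rho x_ix_j\{1+O(\rho)\}$ for $k=2,3,4$. By Lemma A.1(a) and (A.2), uniformly in $i$,
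$$M_k=\theta^{2-k}\{x_i\mu_{k+1}+o(1)\}.$$
Also $\hat\Omega(\bar t)=M_2+O((L/n)^{1/2})=M_2+o(\eta)$, because $|g_j(\bar t)-g_j(0)|\lesssim\sqrt L/n$.

Write $\mathcal D=\mathcal D_i^{\rm EL}(0)$. Equations (B.2) and (B.3) become
$$\mathcal D^{\rm ETEL}(0)=\mathcal D+\frac{\mu_3\mu_5-\mu_4^2}{4\mu_3^3x_i}\,\frac{\mathcal D^2}{\theta^2}+o(L^2/\theta^2),$$
$$\mathcal D^{\rm GMM}(0)=\mathcal D-\sigma_i\,\frac{2\mu_4}{3\mu_3^{3/2}x_i^{1/2}}\,\frac{\mathcal D^{3/2}}\theta+o(L^{3/2}/\theta).$$

Suppose all $x_j=1$. Then $\xi_j^2=(1-2\rho)\xi_j/\theta+(1-\rho)/n$ and $\hat G:=n^{-1}\sum_jy_j^2=1+O(1/\theta)$. By (A.3) and Lemma A.1(c), $\sum_j\xi_jy_j^2=\psi(0)+O(\eta\sqrt L)$. Therefore
$$M_2=1-\rho+\psi(0)/\theta+o(\eta).\tag{D.1}$$
In case (a), $\rho=O(L^3/n)$. Thus $\rho=o(\eta)$ and $|G-\Omega|=\rho=o(1/L)$. Since $\mathcal D^{\rm M}(0)=\psi(0)^2/\hat G$, (B.3) and (D.1) give
$$\mathcal D^{\rm M}(0)=\mathcal D+\sigma_i\,\frac{\mathcal D^{3/2}}{3\theta}+o(L^{3/2}/\theta).$$

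If $\beta<\infty$, the relevant correction is bounded. It matters only for rows with $\mathcal D=q_n+O(1)$, so we may put $\mathcal D=2L$ in it. Apply Proposition C.1 with the shifts
$$a_i^\pm=\pm\frac{2\mu_4}{3\mu_3^{3/2}}\sqrt{8\beta/x_i}\ \ \text{(GMM)},\qquad a_i^\pm=\mp\frac{\sqrt{8\beta}}3\ \ \text{(M)},$$
$$a_i^\pm=-\frac{\beta(\mu_3\mu_5-\mu_4^2)}{\mu_3^3x_i}\ \ \text{(ETEL)}.$$
This gives the stated limits. By Cauchy–Schwarz, $\mu_3\mu_5>\mu_4^2$ unless $F$ is a point mass.

If $\beta=\infty$, fix $s>0$. For at least one sign, every row of that sign with $\mathcal D>q_n-s$ is missed. By Proposition C.1, the limiting coverage is at most $\exp(-\tau e^{s/2}/2)$. Let $s\to\infty$.

The M and GMM criteria are exactly quadratic here, so their posteriors are Gaussian laws truncated to $\mathcal T$. The quadratic form defining $\mathcal E_n$ therefore equals the deviance up to $o(1)$ at the truth. This proves (a) and (b).

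For (c), (D.1) shows that the untruncated GMM posterior has variance $1-\rho+\psi_i(0)/\theta+o(\eta)$, whereas $\Sigma_i^{-1}=1-\rho$. Proposition C.1 gives $\max_i|\psi_i(0)|\ge\sqrt L$ w.p.a.1. For some row the two variances thus differ by at least $c\eta$. The $L^1$ distance between the densities is then also at least $c\eta$, with a smaller constant. ∎

### D.3 Proof of Proposition 5.1

(a) Put $\gamma=\frac14\min\{1,(\log m/(n\rho))^{1/2}\}$. For $k\in S$, let $R_k$ be the likelihood ratio of $X=\mathbf 1+\gamma e_k$ against $X=\mathbf 1$, where $e_k$ is the $k$th coordinate vector. Under $X=\mathbf 1$,
$$\mathbb ER_k^2\le2e^{2n\rho\gamma^2}\le2m^{1/8},\qquad\mathbb ER_kR_l=1+\frac{\gamma^2\rho}{1-\rho}=1+o(1)\quad(k\ne l).$$
Hence $m^{-1}\sum_kR_k\to1$ in $L^2$. Under $X=\mathbf 1$, the set therefore contains some alternative, up to sign, with probability at least $1-\alpha-o(1)$. It also contains the true vector, up to sign, with probability at least $1-\alpha-o(1)$. These points are at least $\rho^{1/2}\gamma$ apart.

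(b) Let $J=\{2,\dots,n\}$, and let $x,x'$ be independent draws from the exact posterior of the signs given $A_{JJ}$. For $n\rho\le1$, Deshpande, Abbe and Montanari (2017) show that the normalized minimum mean squared error for $xx^T$ tends to one. Equivalently, $\mathbb E(x^Tx'/n)^2\to0$.

Given $A_{JJ}$, the vector $(A_{1j})_{j\in J}$ has law $N(0,\rho I)$ if $x_{01}=0$. If $x_{01}=a$, its law is the posterior mixture of $N(\rho ax,\rho I)$. The expected chi-square divergence between these laws is
$$\mathbb E\exp(\rho a^2x^Tx')-1.$$
This tends to zero by bounded convergence. The standardized shift of $A_{11}$ is $O(\rho^{1/2})$, which also tends to zero. ∎
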